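\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\modT}{\mathsf{mod}\,\cT}
\newcommand{\flT}{\mathsf{fl}\,\cT}
\newcommand{\Ksp}{\operatorname{K}_0^{\mathrm{split}}(\cT)}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\obj}{obj}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
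\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheoremstyle{paragraph}{2ex}{1ex}{\upshape}{0pt}{\bfseries}{.}{0.5em}
  {{\mdseries\thmnumber{#2. }}\thmnote{#3}}
\theoremstyle{paragraph}
\newtheorem{pg}[Lemma]{}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[The Caldero--Chapoton map is a cluster map]{A short proof that the Caldero--Chapoton map for infinite clusters is a cluster map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Cluster map, cluster tilting subcategory, dichotomy, Grassmannian, index, Serre duality}

\subjclass[2020]{13F60, 16G20, 18G80}

\begin{abstract}
J\o rgensen and Palu proved that the Caldero--Chapoton formula defines a cluster map for a cluster tilting subcategory, possibly infinite, of a $2$-Calabi--Yau triangulated category. We give a short, self-contained proof.

Each submodule occurring in the formula is represented by two morphisms with universal properties. The extensions along which a pair of submodules lifts then form both an image and a kernel in a three term sequence of $\Ext$ spaces. The dichotomy behind the exchange relation follows by transposing one linear map.
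\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Caldero and Chapoton \cite{CC} expressed the cluster variables of a Dynkin quiver through Euler characteristics of Grassmannians of submodules. Their formula was extended to acyclic quivers by Caldero--Keller \cite{CK2}, and to $2$-Calabi--Yau triangulated categories with a cluster tilting object by Palu \cite{Palu}. J\o rgensen--Palu then replaced the object by a cluster tilting subcategory $\cT$ of any size. Their main theorem \cite[thm.\ 2.3]{JP} says that the resulting map $\rho$ is a cluster map as defined in \cite{BIRS}.

The value $\rho(c)$ counts submodules of the $\cT$-module $Gc = \Ext^1(-,c)|_{\cT}$. The substance of the theorem is the relation $\rho(m)\rho(\ell) = \rho(b) + \rho(b')$, where $\Ext^1(m,\ell)$ has dimension one and $b$, $b'$ are the middle terms of the two non-split triangles with end terms $m$ and $\ell$. Its hardest step is a dichotomy: a pair of submodules $U \subseteq Gm$, $V \subseteq G\ell$ comes from a submodule of exactly one of $Gb$ and $Gb'$.

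In \cite{JP} this step is taken from \cite[prop.\ 4.3]{Palu}. There, $U$ and $V$ are represented by arbitrary morphisms. The existence of a submodule of $Gb$ becomes a system of conditions on two auxiliary morphisms, consisting of an equation, membership of one ideal, and a congruence modulo another \cite[lem.\ 4.2]{Palu}. Dualising the system requires a separate duality between ideals and quotients \cite[lem.\ 3.3]{Palu}. This method is adapted in \cite{Plamondon} and developed in \cite{Palu2}, on which the recent multiplication formulae of \cite{KQP} and \cite{DXZ} rest.

We show that both the system and the extra duality can be dispensed with. In Section \ref{sec:submodules} a submodule $U \subseteq Gc$ is represented twice, by universal morphisms $c_U \to c \to c^U$. In Section \ref{sec:lifting} we prove that
\begin{equation}
\label{equ:main}
  \Ext^1(\ell^V,m_U) \longrightarrow \Ext^1(\ell,m) \longrightarrow \Ext^1(\ell_V,m^U)
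\end{equation}
is exact, and that the image of the first map consists of the extensions along which $(U,V)$ lifts. The Serre dual of \eqref{equ:main} is the same sequence with $(m,U)$ and $(\ell,V)$ interchanged, and the dichotomy follows at once.

The rest follows the outline of \cite{CK2} and \cite{Palu}, with full proofs. Section \ref{sec:index} obtains Palu's index formula from the morphisms $c \to c^U$. Section \ref{sec:CC} counts submodules by the method of \cite{CC}, and Section \ref{sec:maps} deduces the theorem (Theorem \ref{thm:main}). From cluster tilting theory we quote only the two basic facts in Paragraph \ref{pg:modules}. No result of \cite{JP} or \cite{Palu} is assumed.

Several ideas have precedents. Obtaining a dichotomy from mutually dual linear maps goes back to Caldero--Keller \cite{CK}, \cite{CK2} and Geiss--Leclerc--Schr\"oer \cite{GLS}. For short exact sequences of modules, it is standard to test whether a pair lifts by a pullback and a pushout, as the second map in \eqref{equ:main} does; see \cite{CEFR}. Triangles with a term in $\cT$ are used to produce submodules and quotients of $Gc$ in, for instance, \cite[sec.\ 1]{Fei}. Our contribution is the sequence \eqref{equ:main} and its proof by universal properties.

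\section{Submodules and triangles}
\label{sec:submodules}

This section fixes the notation and attaches two triangles to a submodule.

\begin{Setup}
\label{set:blanket}
Throughout, $k$ is an algebraically closed field and $\cC$ is a $k$-linear, Hom-finite, Krull--Schmidt triangulated category with suspension $\Sigma$. We write $\Ext^1(a,b) = \cC(a,\Sigma b)$, and we assume that $\cC$ is $2$-Calabi--Yau, so $\Ext^1(a,b)$ and $\Ext^1(b,a)$ are dual, naturally in $a$ and $b$. All triangles are distinguished.

We fix a cluster tilting subcategory $\cT$ and a set $T$ of representatives of its indecomposable objects. In particular, $\cT$ is rigid: $\cC(t,\Sigma t') = 0$ for $t,t' \in \cT$.
\end{Setup}

\begin{pg}[Modules]
\label{pg:modules}
A $\cT$-module is a contravariant $k$-linear functor from $\cT$ to vector spaces, and $\modT$ is the category of finitely presented ones. The functor
\[
  Gc = \cC(-,\Sigma c)|_{\cT}
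\]
sends triangles to long exact sequences and vanishes on $\cT$. We use the following facts; see \cite[sec.\ 2.1]{KR} and \cite[lem.\ 3.2 and cor.\ 4.4]{KZ}.
\begin{enumerate}
  \item Each $c \in \cC$ lies in a triangle $t_1 \to t_0 \to c \to \Sigma t_1$ with $t_0,t_1 \in \cT$.

  \item The category $\modT$ is closed under kernels and cokernels, and $G : \cC \to \modT$ is full and essentially surjective. We have $Gf = 0$ if and only if $f$ factors through an object of $\cT$.
\end{enumerate}
\end{pg}

\begin{pg}[Finite length]
\label{pg:fl}
Let $\flT$ be the category of finite length objects of $\modT$. A finitely generated submodule of $N \in \modT$ is the image of a morphism $\cT(-,t) \to N$, so it belongs to $\modT$. A simple object of $\modT$ is therefore a simple module, hence the top of $\cT(-,t)$ for some $t \in T$. It has the value $k$ at $t$ and $0$ on the rest of $T$.

Consequently, $N \in \modT$ has finite length precisely when $\bigoplus_{t \in T} N(t)$ is finite dimensional. In this case all its submodules are in $\flT$, and their classes in $\K_0(\flT)$ can be identified with their dimension vectors.
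\end{pg}

\begin{Lemma}
\label{lem:universal}
Let $U \subseteq Gc$ be a finitely generated submodule. There are triangles
\[
  c \xrightarrow{q_U} c^U \to t \xrightarrow{u} \Sigma c,
  \qquad
  t' \to c_U \xrightarrow{j_U} c \to \Sigma t'
\]
with $t,t' \in \cT$ and the following properties.
\begin{enumerate}
  \item $Gq_U$ is surjective with kernel $U$. Each $f : c \to d$ with $U \subseteq \Ker Gf$ factors through $q_U$.

  \item $Gj_U$ is injective with image $U$. Each $f : d \to c$ with $\Img Gf \subseteq U$ factors through $j_U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Since $\cT$ is additive, $U$ is generated by one element $u \in (Gc)(t) = \cC(t,\Sigma c)$. Complete $u$ to the first triangle. The exact sequence $\cT(-,t) \to Gc \to Gc^U \to 0$ gives the first claim. If $Gf$ kills $U$, then $\Sigma f \circ u = 0$, so $f$ factors through $q_U$.

(ii) Paragraph \ref{pg:modules}(i) provides $w : c^U \to \Sigma t'$ with $t' \in \cT$ and $Gw$ injective. Complete $wq_U$ to the second triangle. Then $Gj_U$ is injective with image $\Ker G(wq_U) = U$. If $\Img Gf \subseteq U$, then $G(q_Uf) = 0$, so $q_Uf$ factors through $\cT$. Rigidity gives $wq_Uf = 0$, so $f$ factors through $j_U$.
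\end{proof}

We choose such triangles for each $U$.

\section{The lifting criterion}
\label{sec:lifting}

In this section $m,\ell \in \cC$ are objects with $Gm, G\ell \in \flT$, and $U \subseteq Gm$, $V \subseteq G\ell$ are submodules. For any triangle
\begin{equation}
\label{equ:triangle}
  m \xrightarrow{i} b \xrightarrow{p} \ell \xrightarrow{\delta} \Sigma m
\end{equation}
the sequence $Gm \to Gb \to G\ell$ is exact, so $Gb \in \flT$ too.

\begin{Definition}
The pair $(U,V)$ {\em lifts} along \eqref{equ:triangle} if there is a submodule $W \subseteq Gb$ with $(Gi)^{-1}W = U$ and $(Gp)W = V$.
\end{Definition}

\begin{Proposition}
\label{pro:lifting}
The following are equivalent.
\begin{enumerate}
  \item $(U,V)$ lifts along \eqref{equ:triangle}.

  \item $\delta = \Sigma j_U \circ \eta \circ q_V$ for some $\eta \in \Ext^1(\ell^V,m_U)$.

  \item $\Sigma q_U \circ \delta \circ j_V = 0$ in $\Ext^1(\ell_V,m^U)$.
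\end{enumerate}
\end{Proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Given $W$, complete $pj_W$ to a triangle and form a morphism of triangles
\[
\xymatrix{
  n \ar[r] \ar[d]_{f} & b_W \ar[r]^{pj_W} \ar[d]_{j_W} & \ell \ar[r]^{h} \ar@{=}[d] & \Sigma n \ar[d]^{\Sigma f} \\
  m \ar[r]_{i} & b \ar[r]_{p} & \ell \ar[r]_{\delta} & \Sigma m.
}
\]
Then $\Img Gf \subseteq (Gi)^{-1}W = U$ and $\Ker Gh = (Gp)W = V$. By Lemma \ref{lem:universal}, $f$ factors through $j_U$ and $h$ factors through $q_V$. So $\delta = \Sigma f \circ h$ has the required form.

(ii)$\Rightarrow$(iii). The morphisms $q_Uj_U$ and $q_Vj_V$ are killed by $G$, so they factor through $\cT$. Hence $\Sigma(q_Uj_U) \circ \eta \circ (q_Vj_V)$ is zero by rigidity.

(iii)$\Rightarrow$(i). By (iii), $\delta j_V$ factors through the generator $u : t \to \Sigma m$ of $U$. This yields a morphism of triangles
\[
\xymatrix{
  \Sigma^{-1}t \ar[r] \ar[d]_{\Sigma^{-1}u} & n \ar[r] \ar[d]_{g} & \ell_V \ar[r] \ar[d]_{j_V} & t \ar[d]^{u} \\
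  m \ar[r]_{i} & b \ar[r]_{p} & \ell \ar[r]_{\delta} & \Sigma m.
}
\]
Apply $G$ and put $W = \Img Gg$. Since $Gt = 0$, the map $Gn \to G\ell_V$ is surjective, so $(Gp)W = V$. Since $Gj_V$ is injective, $W \cap \Ker Gp$ is the image of $G\Sigma^{-1}t$ in $Gb$, which is $(Gi)U$. Therefore $(Gi)^{-1}W = U + \Ker Gi$.

It remains to show $\Ker Gi \subseteq U$. An element of $\Ker Gi$ has the form $\delta r$ with $r : s \to \ell$ and $s \in \cT$. By (iii), $\Sigma q_U \circ \delta$ factors through the cone of $j_V$, which is in $\Sigma\cT$. Rigidity gives $\Sigma q_U \circ \delta r = 0$, that is, $\delta r \in \Ker Gq_U = U$.
\end{proof}

\begin{Corollary}
\label{cor:dichotomy}
Suppose that $\dim_k \Ext^1(m,\ell) = 1$, and let
\begin{equation}
\label{equ:two}
  m \to b \to \ell \xrightarrow{\delta} \Sigma m,
  \qquad
  \ell \to b' \to m \xrightarrow{\delta'} \Sigma\ell
\end{equation}
be non-split triangles. Then $(U,V)$ lifts along the first if and only if $(V,U)$ does not lift along the second.
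\end{Corollary}

\begin{proof}
The morphisms $j_U$ and $q_V$ induce linear maps
\[
  \alpha : \Ext^1(\ell^V,m_U) \to \Ext^1(\ell,m) = k\delta,
  \qquad
  \beta : k\delta' = \Ext^1(m,\ell) \to \Ext^1(m_U,\ell^V).
\]
By condition (ii) of Proposition \ref{pro:lifting}, $(U,V)$ lifts along the first triangle precisely when $\alpha \neq 0$. By condition (iii), $(V,U)$ lifts along the second precisely when $\beta = 0$. The $2$-Calabi--Yau property makes $\beta$ the transpose of $\alpha$.
\end{proof}

\section{The index}
\label{sec:index}

This section deals with the exponents in the Caldero--Chapoton formula. The statements, and the use of octahedra to prove them, are due to Palu \cite[secs.\ 2.1 and 3.1]{Palu}. With Lemma \ref{lem:universal}(i), one argument both constructs the homomorphism $\theta$ and proves the index formula.

\begin{pg}[Index and coindex]
\label{pg:index}
By the octahedral axiom, the cones of $f$, $gf$, $g$ form a triangle whenever $gf$ is defined. So do the cocones, that is, the desuspensions of the cones.

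Let $a \xrightarrow{i} b \to c \xrightarrow{\delta} \Sigma a$ be a triangle with $Gi$ injective, and take $t_1 \to t_0 \xrightarrow{\pi} c$ as in Paragraph \ref{pg:modules}(i). The element $\delta\pi \in (Ga)(t_0)$ is killed by $Gi$, so it is zero. Hence the cocones of $\pi$, $\delta\pi$, $\delta$ form a triangle
\begin{equation}
\label{equ:Schanuel}
  t_1 \to a \oplus t_0 \to b \to \Sigma t_1.
\end{equation}
If $a,b \in \cT$, then it splits, so $[t_0] - [t_1] = [b] - [a]$ in the split Grothendieck group $\Ksp$, which is free on $T$. Thus the index
\[
  \ind c = [t_0] - [t_1]
\]
depends only on $c$. It is additive on direct sums.

The coindex is $\coind c = [t^0] - [t^1]$ for a triangle $c \to \Sigma^2t^0 \to \Sigma^2t^1$ with $t^0,t^1 \in \cT$. Rotation gives $\coind \Sigma c = -\ind c$.
\end{pg}

\begin{Lemma}
\label{lem:index}
There is a homomorphism $\theta : \K_0(\modT) \to \Ksp$ with
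\[
  \theta[Gz] = \coind \Sigma z - \ind \Sigma z = -\ind z - \ind \Sigma z.
\]
Each triangle $a \xrightarrow{i} b \xrightarrow{p} c \to \Sigma a$ satisfies
\[
  \ind b = \ind a + \ind c + \theta[\Ker Gi].
\]
\end{Lemma}

\begin{proof}
For any morphism $i : a \to b$ with cone $c$, put $d(i) = \ind b - \ind a - \ind c$.

{\em Step 1: If $Gi$ is injective, then $d(i) = 0$.} Suppose first that $a \in \cT$, and take a triangle $s_1 \to s_0 \to b$ with $s_0,s_1 \in \cT$. The cocone of the composite $s_0 \to b \to c$ is an extension of $a$ by $s_1$, so it is $s_1 \oplus a$. Hence $\ind c = \ind b - [a]$, as required. The general case follows by applying this one to \eqref{equ:Schanuel}.

{\em Step 2: $d(i)$ depends only on $a$ and the submodule $K = \Ker Gi$.} Lemma \ref{lem:universal}(i) gives $i = i'q_K$ with $Gi'$ injective. The cones of $q_K$, $i$, $i'$ form a triangle $t \to c \to c'$ with $t \in \cT$. By Step 1, we have $\ind c = [t] + \ind c'$ and $\ind b = \ind a^K + \ind c'$. Subtracting shows $d(i) = d(q_K)$.

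{\em Step 3: If $Gz \cong K$, then $d(i) = -\ind z - \ind \Sigma z$.} Since $G$ is full, there is a triangle $z \to a \xrightarrow{h} y \to \Sigma z$ whose first morphism induces $Gz \cong K \subseteq Ga$. Then $\Ker Gh = K$, so Steps 2 and 1 give
\[
  d(i) = d(h) = \ind y - \ind a - \ind \Sigma z = -\ind z - \ind \Sigma z.
\]

Step 3 for the morphisms $a \to 0$ shows that $-\ind z - \ind \Sigma z$ depends only on the isomorphism class of $Gz$. Call it $\theta(Gz)$, so that $d(i) = \theta(\Ker Gi)$ for all $i$. Finally,
\[
  \theta(\Ker Gi) + \theta(\Img Gi) = d(i) + d(p) = -\ind a - \ind \Sigma a = \theta(Ga).
\]
For $i = q_U$ this reads $\theta(U) + \theta(Ga/U) = \theta(Ga)$, so $\theta$ is defined on $\K_0(\modT)$.
\end{proof}

\section{The Caldero--Chapoton formula}
\label{sec:CC}

We now express the value of the formula on the middle term of a triangle as a count of the pairs which lift.

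\begin{pg}[The formula]
\label{pg:CC}
For $N \in \flT$ and $e \in \K_0(\flT)$, the submodules of $N$ of class $e$ form a closed subvariety $\Gr_e(N)$ of a product of Grassmannians of the spaces $N(t)$. It is empty for all but finitely many $e$.

Let $\chi$ be the Euler characteristic with compact support, in \'etale cohomology or, over the complex numbers, in singular cohomology. It is additive on finite constructible partitions, multiplicative on products, and equal to $1$ on affine spaces.

For $\gamma = \sum_{t \in T} \gamma_t[t]$ in $\Ksp$, write $x^{\gamma} = \prod_t x_t^{\gamma_t}$. If $Gc \in \flT$, then the formula of \cite[1.8]{JP} is
\[
  \rho(c) = x^{\ind c} \sum_{e \in \K_0(\flT)} \chi(\Gr_e(Gc))\,x^{\theta(e)}.
\]
Here we have used $-\coind \Sigma c = \ind c$, and $\theta$ is applied to the image of $e$ in $\K_0(\modT)$. The sum is finite, so $\rho(c) \in \BZ[x_t,x_t^{-1}]_{t \in T}$.
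\end{pg}

The affine spaces in the next proof are those of \cite[lems.\ 3.8 and 3.11]{CC}, and the comparison of exponents is that of \cite[lem.\ 5.1]{Palu}.

\begin{Lemma}
\label{lem:count}
Consider a triangle \eqref{equ:triangle} with $Gm,G\ell \in \flT$. The pairs which lift along it form constructible subsets $L_{e,f} \subseteq \Gr_e(Gm) \times \Gr_f(G\ell)$, and
\[
  \rho(b) = x^{\ind m + \ind \ell} \sum_{e,f} \chi(L_{e,f})\,x^{\theta(e+f)}.
\]
\end{Lemma}

\begin{proof}
Partition the submodules of $Gb$ into the locally closed sets
\[
  X_{e,f} = \{\, W \mid [(Gi)^{-1}W] = e,\ [(Gp)W] = f \,\}.
\]
For $W \in X_{e,f}$, exactness gives $[W] = e + f - [\Ker Gi]$. By Lemma \ref{lem:index},
\[
  \ind b + \theta[W] = \ind m + \ind \ell + \theta(e+f).
\]
So we need only show that $L_{e,f}$ is constructible with $\chi(L_{e,f}) = \chi(X_{e,f})$.

The set $L_{e,f}$ lies in the closed subvariety $Y$ of pairs $(U,V)$ with $\Ker Gi \subseteq U$ and $V \subseteq \Img Gp$. Put $A = Gm/\Ker Gi$ and $C = \Img Gp$, and write $\bar U$ for the image of $U$ in $A$. Choose a splitting $Gb = A \oplus C$ of $T$-graded vector spaces. The graded subspaces of $Gb$ lying over $(U,V) \in Y$ are parametrised by the graded linear maps $h : V \to A/\bar U$, through
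\[
  W = \{\, (a,v) \in A \oplus V \mid a + \bar U = h(v) \,\}.
\]
They form a vector bundle over $Y$. A morphism $r$ between objects of $T$ acts on $A \oplus C$ by a matrix $\left(\begin{smallmatrix} r_A & r' \\ 0 & r_C \end{smallmatrix}\right)$, and it preserves $W$ if and only if
\[
  r_Ah(v) + r'(v) = h(r_Cv) \quad \mbox{in $A/\bar U$, for all $v \in V$.}
\]
Thus $X_{e,f}$ is cut out of the bundle by finitely many equations which are affine linear in $h$. In local trivialisations their coefficients are regular functions of $(U,V)$. Gaussian elimination divides $Y$ into finitely many locally closed pieces $Z$, over each of which $X_{e,f}$ is either empty or isomorphic to some $Z \times k^n$. The union of the pieces of the second kind is $L_{e,f}$, and the claim follows.
\end{proof}

\begin{Proposition}
\label{pro:products}
Let $m,\ell \in \cC$ satisfy $Gm,G\ell \in \flT$.
\begin{enumerate}
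  \item We have $\rho(m \oplus \ell) = \rho(m)\rho(\ell)$.

  \item If $\dim_k \Ext^1(m,\ell) = 1$ and the triangles \eqref{equ:two} are non-split, then
  \[
    \rho(m)\rho(\ell) = \rho(b) + \rho(b').
  \]
\end{enumerate}
\end{Proposition}

\begin{proof}
Compare Lemma \ref{lem:count} with
\[
  \rho(m)\rho(\ell) = x^{\ind m + \ind \ell} \sum_{e,f} \chi\big(\Gr_e(Gm) \times \Gr_f(G\ell)\big)\,x^{\theta(e+f)}.
\]
Along the split triangle, every pair $(U,V)$ lifts to $U \oplus V$. This proves (i). In (ii), Corollary \ref{cor:dichotomy} partitions $\Gr_e(Gm) \times \Gr_f(G\ell)$ into the pairs counted by $\rho(b)$ and those counted, in the reverse order, by $\rho(b')$.
\end{proof}

\begin{Remark}
The same criterion gives the formula of Dom\'\i nguez--Geiss \cite{DG}. Let $\Sigma z \to y \to z \xrightarrow{\delta} \Sigma^2z$ be an Auslander--Reiten triangle with $G\Sigma z, Gz \in \flT$. Then $\Sigma q_U \circ \delta \circ j_V$ is non-zero exactly when $q_U$ is a split monomorphism and $j_V$ a split epimorphism. By Lemma \ref{lem:universal}, this means $(U,V) = (0,Gz)$. So only this pair fails to lift, and
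\[
  \rho(\Sigma z)\rho(z) - \rho(y) = x^{\ind \Sigma z + \ind z + \theta[Gz]} = 1.
\]
\end{Remark}

\section{Cluster maps}
\label{sec:maps}

It remains to apply Proposition \ref{pro:products} to reachable objects. This last step is the same as in \cite{JP}.

\begin{Setup}
\label{set:maps}
Call a cluster tilting subcategory {\em reachable} if a finite sequence of mutations leads to it from $\cT$. As in \cite{JP}, suppose that the reachable subcategories form a cluster structure \cite[sec.\ II.1]{BIRS}, and let $\cE$ be the additive closure of their union. We shall only use that a mutation replaces a single indecomposable object.
\end{Setup}

\begin{Definition}
Following \cite[sec.\ IV.1]{BIRS}, in the form given in \cite[2.2]{JP}, a {\em cluster map} is a map $\varphi : \obj \cE \to \BQ(x_t)_{t \in T}$ with these properties.
\begin{enumerate}
  \item Isomorphic objects have the same value.

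  \item $\varphi(c_1 \oplus c_2) = \varphi(c_1)\varphi(c_2)$ for all $c_1,c_2 \in \cE$.

  \item $\varphi(m)\varphi(\ell) = \varphi(b) + \varphi(b')$ whenever $m,\ell \in \cE$ are indecomposable with $\dim_k \Ext^1(m,\ell) = 1$, and \eqref{equ:two} are non-split triangles with $b,b' \in \cE$.

  \item The values of $\varphi$ on the indecomposable objects of some reachable subcategory form a transcendence basis of $\BQ(x_t)_{t \in T}$.
\end{enumerate}
\end{Definition}

\begin{Theorem}[{J\o rgensen--Palu \cite[thm.\ 2.3]{JP}}]
\label{thm:main}
Under Setups \ref{set:blanket} and \ref{set:maps}, the formula of Paragraph \ref{pg:CC} is defined on every object of $\cE$, and
\[
  \rho : \obj \cE \to \BQ(x_t)_{t \in T}
\]
is a cluster map with $\rho(t) = x_t$ for all $t \in T$.
\end{Theorem}

\begin{proof}
A reachable subcategory $\cT'$ is rigid and contains all but finitely many elements of $T$. For $c \in \cT'$, the finite dimensional space $(Gc)(t) = \Ext^1(t,c)$ therefore vanishes for all but finitely many $t \in T$, so $Gc \in \flT$ by Paragraph \ref{pg:fl}. This property passes to finite direct sums and summands, so $\rho$ is defined on $\cE$.

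Property (i) is clear, and (ii) and (iii) follow from Proposition \ref{pro:products}. For $t \in T$ we have $Gt = 0$ and $\ind t = [t]$. Hence $\rho(t) = x_t$, and $\cT$ itself satisfies (iv).
\end{proof}

\end{document}
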